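# An elementary proof that convex collections of cells define normal Cohen–Macaulay domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qureshi proved that the inner 2-minors of a convex collection of cells $\mathcal P$ define a normal Cohen–Macaulay domain of dimension $|V(\mathcal P)|-|\mathcal P|$. We derive the theorem from one greedy choice of a vertex, followed by three short inductions and Euler's formula. The proof uses no Gröbner bases, no results on toric ideals of graphs, and neither Sturmfels' normality criterion nor Hochster's Cohen–Macaulay theorem. The same inductions apply to all collections without holes.

## 1. Introduction

A *cell* is a closed unit square with corners in $\mathbb Z^2$. Let $\mathcal P$ be a finite nonempty set of cells, and let $V$ and $E$ be the sets of vertices and edges of these cells. An *inner rectangle* is a rectangle that is a union of cells of $\mathcal P$.

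Fix any field $K$ and put $S=K[x_a: a\in V]$. The ideal $I_{\mathcal P}\subset S$ is generated by the binomials $x_ax_d-x_bx_c$, where $\{a,d\}$ and $\{b,c\}$ are the two pairs of opposite corners of an inner rectangle. Put $K[\mathcal P]=S/I_{\mathcal P}$.

The collection is *column convex* if its cells in each column are consecutive. *Row convex* is defined likewise, and *convex* means both. These notions do not require connectedness. The collection is *weakly connected* if the union of its cells is connected.

We reprove the main theorem of [Q].

**Theorem A** ([Q, Theorem 2.2]). *If $\mathcal P$ is convex, then $K[\mathcal P]$ is a normal Cohen–Macaulay domain of dimension $|V|-|\mathcal P|$. If moreover $\mathcal P$ is weakly connected, and the smallest rectangle of cells containing it has $m$ columns and $n$ rows, then this dimension is $m+n+1$.*

### Previous proofs

Qureshi identifies $K[\mathcal P]$ with the edge ring of a bipartite graph, using two geometric lemmas and a reduction of cycle binomials. She then applies four results:

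- the description of the universal Gröbner basis of the toric ideal of a bipartite graph;
- Sturmfels' theorem that a squarefree initial ideal of a homogeneous toric ideal implies normality [St];
- Hochster's theorem that normal affine semigroup rings are Cohen–Macaulay [Ho];
- the dimension formula for edge rings.

Herzog, Qureshi and Shikama [HQS] extended the first assertion to balanced polyominoes, which include the row convex and the column convex ones. Herzog and Saeedi Madani [HS] showed that the balanced polyominoes are exactly those without holes.

The most economical earlier route I know is that of Qureshi, Shibuta and Shikama [QSS]. They show that a certain bipartite graph has no induced cycle of length at least six, and apply the theorem of Ohsugi and Hibi [OH] that its toric ideal then has a quadratic Gröbner basis. Cisto, Navarra and Utano [CNU] extended this to weakly connected collections without holes. Normality and the Cohen–Macaulay property are again imported from the general theory of toric rings. The survey [NQ] describes these developments.

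For bipartite edge rings, Hochster's theorem can be replaced by the Gröbner degeneration and vertex decomposition of Constantinescu and Gorla [CG], which is a substantial argument in itself.

### What is new

The statements in this paper are known; the contribution is the proof. A single divisibility property, $(*)$ below, gives primality, normality and the Cohen–Macaulay property directly. Thus Section 2 replaces both the earlier arguments and the theorems they invoke. It treats disconnected collections at the same time as connected ones, and it needs only column convexity for the first assertion of Theorem A.

Besides the basic properties of depth and dimension, we use three textbook facts.

1. **Normality.** An algebra $R$ generated by finitely many monomials is normal if it contains every Laurent monomial that has a positive power in $R$ [BH, Theorem 6.1.4].
2. **Depth lemma.** If $0\to A\to B\to C\to0$ is an exact sequence of finitely generated graded $S$-modules, then $\operatorname{depth}A\ge\min(\operatorname{depth}B,\ \operatorname{depth}C+1)$ [BH, Proposition 1.2.9].
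3. **Euler's formula.** In a finite plane graph, $\#\text{vertices}-\#\text{edges}+\#\text{bounded faces}=\#\text{components}$.

Section 3 is not needed for Theorem A. It extends the proof to all collections without holes, and so also recovers the other primality theorem of that paper, [Q, Theorem 3.10]. We do not revisit the computations for stack polyominoes in [Q, Section 4].

Several ingredients have precedents. The parametrization by maximal segments is from [QSS]. Our pivots are a geometric form of the bisimplicial edges of Golumbic and Goss [GG], and we choose them by Glover's rule for matchings in convex bipartite graphs [Gl]. Cutting by one variable to obtain a union of smaller varieties of the same kind is the method of Hochster and Eagon [HE].

## 2. Proof of Theorem A

Until the last paragraph of this section, we assume only that $\mathcal P$ is column convex.

### Segments and pivots

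A *segment* is a maximal horizontal or vertical line segment that is a union of edges in $E$. The letters $h,h'$ denote horizontal segments, and $v,v'$ denote vertical ones. Distinct parallel segments are disjoint. The vertices $a\in V$ correspond bijectively to the pairs $h,v$ that meet, by $a=h\cap v$.

Regard the segments as the variables of a polynomial ring $T$ over $K$, and define
$$\varphi:S\to T,\qquad x_{h\cap v}\mapsto hv .$$
Let $R$ be the image of $\varphi$. The sides of an inner rectangle lie on four segments, and both terms of its binomial map to the product of these four. Hence $I_{\mathcal P}\subseteq\ker\varphi$.

For a set $F$ of segments, let $G_F$ be the graph on $F$ in which $h$ and $v$ are adjacent when they meet. Put
$$R_F=K[\,hv : hv\text{ is an edge of }G_F\,].$$
A monomial of $R$ lies in $R_F$ exactly when all its variables lie in $F$.

Call an edge $hv$ of $G_F$ a *pivot* of $F$ if the following holds. Whenever $hv'$ and $h'v$ are edges of $G_F$ with $v'\neq v$ and $h'\ne h$, the segments $h'$ and $v'$ meet, and
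$$a=h\cap v,\qquad b=h\cap v',\qquad c=h'\cap v,\qquad d=h'\cap v'$$
are the corners of an inner rectangle.

```
          v           v'
          |           |
   h'  ---c-----------d---------
          |           |
   h   ---a-----------b---
          |           |
```

**Lemma 1.** *If $G_F$ has an edge, then $F$ has a pivot.*

*Proof.* Let $v$ be a leftmost vertical segment having a neighbour in $G_F$. Among its neighbours, let $h$ be one whose right endpoint is leftmost.

Take $v'$ and $h'$ as in the definition. By the choice of $v$, the segment $v'$ lies to the right of $v$. By the choice of $h$, the segment $h'$ extends at least as far to the right as $h$. So the rectangle $Q$ with corners $a,b,c$ has its horizontal sides contained in $h$ and $h'$.

In each column of $Q$, the top edge and the bottom edge therefore belong to cells of $\mathcal P$. By column convexity, all cells between these two edges belong to $\mathcal P$. Thus $Q$ is inner. Its right side consists of edges in $E$ and contains $b$, so it lies in $v'$. Hence $v'$ meets $h'$ at the fourth corner of $Q$. ∎

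Let $hv$ be a pivot of $F$, and put $a=h\cap v$. Then:

> $(*)$ If $u$ is a monomial of $S$ such that $\varphi(u)$ lies in $R_F$ and is divisible by $hv$ in $T$, then $u\equiv x_au' \pmod{I_{\mathcal P}}$ for some monomial $u'$. In particular, if a monomial $w\in R_F$ is divisible by $hv$ in $T$, then $w/(hv)\in R_F$.

Indeed, if $x_a$ does not divide $u$, then $u$ has a factor $x_bx_c$ with $b=h\cap v'$ and $c=h'\cap v$ as above. Replace this factor by $x_ax_d$.

### Step 1: $K[\mathcal P]\cong R$, so $K[\mathcal P]$ is a domain

Since $\varphi$ sends monomials to monomials, its kernel is spanned by the differences $u_1-u_2$ of monomials with the same image $w$. We show that $u_1\equiv u_2\pmod{I_{\mathcal P}}$ by induction on $\deg w$. The case $w=1$ is trivial.

Otherwise, let $F$ be the set of variables of $w$, and take a pivot $hv$ of $F$. By $(*)$, we have $u_1\equiv x_au_1'$ and $u_2\equiv x_au_2'$. Both $u_1'$ and $u_2'$ map to $w/(hv)$, so they are congruent by induction. Hence $\ker\varphi=I_{\mathcal P}$.

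### Step 2: $R$ is normal

Let $w$ be a Laurent monomial with $w^k\in R$ for some $k\ge1$. Then $w\in T$, and we show that $w\in R$ by induction on $\deg w$.

If $w\neq1$, let $F$ be the set of variables of $w$. Since $w^k\in R_F$, the graph $G_F$ has an edge, so $F$ has a pivot $hv$. Applying $(*)$ $k$ times gives $(w/(hv))^k\in R_F$. By induction $w/(hv)\in R$, so $w\in R$.

### Step 3: $R$ is Cohen–Macaulay

Let $r(F)$ be $|F|$ minus the number of components of $G_F$. This is the number of edges of a spanning forest of $G_F$. We show that every $R_F$ is Cohen–Macaulay of dimension $r(F)$.

Each edge outside a spanning forest closes an even cycle, so its monomial is an alternating product and quotient of the monomials of forest edges. Hence $r(F)$ elements generate the fraction field of $R_F$, and $\dim R_F\le r(F)$.

It remains to prove $\operatorname{depth}R_F\ge r(F)$. Here $R_F$ is viewed as a graded quotient of $S$, by setting the segments outside $F$ to zero. We use induction on $|F|$ and write $r=r(F)$. If $G_F$ has no edges, then $r=0$ and there is nothing to prove. Otherwise, take a pivot $hv$.

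*Case 1: one of $h,v$ has only one neighbour.* Say it is $h$; the other case is symmetric. Then $R_F=R_{F-h}[hv]$ is a polynomial ring in one variable over $R_{F-h}$. Since $r(F-h)=r-1$, induction gives the claim.

*Case 2: both have further neighbours.* By the pivot property, these further neighbours span a complete bipartite graph with both sides nonempty, which is connected. So deleting $h$, $v$, or both does not change the number of components. Therefore
$$r(F-h)=r(F-v)=r-1,\qquad r(F-h-v)=r-2 .$$
Consider the sequence
$$0\longrightarrow R_F/hvR_F\longrightarrow R_{F-h}\oplus R_{F-v}\longrightarrow R_{F-h-v}\longrightarrow0,$$
with maps $f\mapsto(f|_{h=0},\,f|_{v=0})$ and $(f,g)\mapsto f|_{v=0}-g|_{h=0}$. It is exact, as we check separately for each monomial $w\in R_F$:

- If both $h$ and $v$ divide $w$, then $w\in hvR_F$ by $(*)$, so $w$ contributes to no term.
- If exactly one of them divides $w$, it contributes the exact sequence $0\to K\to K\to0\to0$.
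- If neither divides $w$, it contributes the exact sequence $0\to K\to K^2\to K\to0$.

By induction and the depth lemma, $\operatorname{depth}R_F/hvR_F\ge r-1$. Since $hv$ is a nonzerodivisor of the domain $R_F$, we get $\operatorname{depth}R_F\ge r$.

### Step 4: the dimension

Let $\Sigma$ be the set of all segments, so that $\dim R=r(\Sigma)$. Each segment has one more vertex than it has edges. Each vertex lies on two segments, and each edge lies on one. Hence $|\Sigma|=2|V|-|E|$.

The plane graph $(V,E)$ is the union of the segments, so it has the same number $\gamma$ of components as $G_\Sigma$. Its bounded faces are exactly the interiors of the cells of $\mathcal P$. Indeed, by column convexity, from any other cell one can go straight up or straight down to infinity through cells outside $\mathcal P$. Euler's formula gives $\gamma=|V|-|E|+|\mathcal P|$, and so
$$\dim R=|\Sigma|-\gamma=|V|-|\mathcal P| .$$

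Finally, let $\mathcal P$ be convex and weakly connected. Then $\gamma=1$, and each of the $m$ columns and $n$ rows contains a nonempty run of consecutive cells. Each column has one more horizontal edge than it has cells, and each row has one more vertical edge than it has cells. Thus $|E|=2|\mathcal P|+m+n$. Euler's formula now reads $|V|-|\mathcal P|=m+n+1$. This proves Theorem A. ∎

## 3. Collections without holes

Call $\mathcal P$ *simple* if every cell outside $\mathcal P$ can be joined to arbitrarily distant cells by a sequence of cells outside $\mathcal P$, in which consecutive cells share an edge. Equivalently, the bounded faces of $(V,E)$ are exactly the interiors of the cells of $\mathcal P$.

**Theorem B** (cf. [HS], [QSS], [CNU]). *If $\mathcal P$ is simple, then $K[\mathcal P]$ is a normal Cohen–Macaulay domain of dimension $|V|-|\mathcal P|$.*

The proof of these conclusions in Section 2 used column convexity only in Lemma 1 and to identify the bounded faces. It therefore suffices to prove Lemma 1 for simple collections. This follows from two known facts, whose proofs we include.

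Observe first that if $\mathcal P$ is simple, then every cell enclosed by a simple closed polygon made of edges in $E$ belongs to $\mathcal P$.

**Lemma 2** (cf. [QSS, Lemma 2.1], [CNU]). *If $\mathcal P$ is simple, then no $G_F$ has an induced cycle of length at least six.*

*Proof.* In such a cycle only consecutive segments meet. Their meeting points are therefore the corners of a simple closed rectilinear polygon, with one side on each segment of the cycle. This polygon has at least six corners, so it has a reflex corner $p$.

Let $s$ be the segment containing one of the sides at $p$. Prolong this side beyond $p$, through the interior, until it first returns to the polygon at a point $q$. All enclosed cells belong to $\mathcal P$, so the prolongation is part of $s$. Thus another segment of the cycle meets $s$ at $q$. But the other segments of the cycle meet $s$ only at the two ends of the original side, a contradiction. ∎

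**Lemma 3** ([GG]). *Let $G$ be a finite bipartite graph with at least one edge and no induced cycle of length at least six. Then $G$ has an edge $hv$ such that every neighbour of $h$ is adjacent to every neighbour of $v$.*

*Proof.* We use a doubly lexical ordering [Lu]. Number the vertices on each side $1,2,\dots$ so as to maximize $\sum 2^{i+j}$, where the sum runs over all edges and $i,j$ are the numbers of the two ends. Then:

> $(\dagger)$ If $s<s'$ lie on the same side and have different neighbourhoods, the last vertex adjacent to exactly one of them is adjacent to $s'$.

Otherwise, exchanging the numbers of $s$ and $s'$ would increase the sum.

Take an edge $h_1v_1$ whose two numbers have the least sum, and suppose that it fails the conclusion. Then there are edges $h_1v_2$ and $h_2v_1$ with $h_2,v_2$ nonadjacent. By minimality, $h_2>h_1$ and $v_2>v_1$. So for $k=2$ we have vertices $h_1<\dots<h_k$ and $v_1<\dots<v_k$ such that:

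1. The edges among them are exactly $h_1v_1$ and $h_iv_{i+1},\,h_{i+1}v_i$ for $1\le i<k$. These form an induced path with ends $h_k$ and $v_k$.
2. The vertices $h_1,\dots,h_{k-1}$ have the same neighbours after $v_k$, and $v_1,\dots,v_{k-1}$ have the same neighbours after $h_k$.

Any such sequences can be extended. Since $v_k$ is adjacent to $h_{k-1}$ but not to $h_k$, there is a last vertex $v_{k+1}$ adjacent to exactly one of these two. By $(\dagger)$ it is adjacent to $h_k$, so $v_{k+1}>v_k$. By (2), it is adjacent to none of $h_1,\dots,h_{k-1}$. Define $h_{k+1}$ symmetrically.

An edge $h_{k+1}v_{k+1}$ would close an induced cycle of length $2k+2\ge6$. So (1) holds for $k+1$, and (2) holds by the choice of $v_{k+1}$ and $h_{k+1}$. The sequences can thus be extended forever, which is impossible in a finite graph. ∎

*Proof of Theorem B.* Suppose $G_F$ has an edge. By Lemma 2, it has an edge $hv$ as in Lemma 3. If $hv'$ and $h'v$ are further edges, then $h'$ meets $v'$. The four segments bound a rectangle whose sides consist of edges in $E$, and this rectangle is inner because $\mathcal P$ is simple. Thus $hv$ is a pivot, and Steps 1–4 give the result. ∎
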